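\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\U}{\mathsf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
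\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sch}{\mathbb S}

\title{Schur functors and K-theoretic positivity for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that the exterior powers of the logarithmic cotangent class of a loopless matroid have nonnegative Euler characteristic after every nef twist. We extend this theorem to all Schur functors. We also allow products with the classes \(\Sch^\nu(\cS_\N^\vee)\,\Sch^\kappa(\cQ_\N)\) of any further matroids \(\N\), provided that the last entry of \(\nu\) is at least the length of \(\kappa\). No matroid is assumed to be realizable. The condition is sharp: every other pair \((\nu,\kappa)\) gives a negative Euler characteristic for suitable matroids.

We prove two refinements. Wang's polynomial has a nonnegative and log-concave \(h\)-vector. On the permutohedral variety, positivity holds weight by weight, and the weights that occur are exactly the lattice points of an explicit generalized permutohedron. The proofs use the exceptional isomorphism of Berget--Eur--Spink--Tseng and the recent Chow-theoretic positivity theorems of Larson--Stapledon and Li.
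\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let \(E=\{1,\ldots,n\}\), and let \(X_E\) be the permutohedral variety. Berget--Eur--Spink--Tseng \cite{BEST} attach to each matroid \(\M\) on \(E\) two tautological classes \(\cS_\M,\cQ_\M\in K(X_E)\). When \(\M\) is loopless, put
\[
 \chi_\M(\xi)=\chi\bigl(X_E,\lambda_{-1}(\cQ_\M^\vee)\,\xi\bigr),
 \qquad
 \Omega_\M=\cS_\M^\vee-1,
\]
where \(\lambda_u=\sum_pu^p\bigwedge^p\). The map \(\chi_\M\) is the Euler characteristic of the matroid \(K\)-ring of \cite{LLPP}. If \(\M\) is realizable, then \(\chi_\M\) is the Euler characteristic on the wonderful variety, and \(\Omega_\M\) restricts to its logarithmic cotangent bundle.

A vanishing theorem on wonderful varieties gives an inequality for \(\chi_\M\), and one can ask whether the inequality survives without a realization. Eur--Fink--Larson \cite[Theorem~B]{EFL} proved that \(\chi_\M(\cL)\geq0\) for all loopless \(\M\) and all nef line bundles \(\cL\) on \(X_E\). Wang \cite[Theorem~A]{Wang} strengthened this to
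\begin{equation}\label{eq:wang}
 \chi_\M\bigl(\lambda_u(\Omega_\M)\cL\bigr)
 =\frac1{1+u}\,\chi\bigl(X_E,\lambda_u(\cS_\M^\vee)\lambda_{-1}(\cQ_\M^\vee)\cL\bigr)
 \in\Z_{\geq0}[u].
\end{equation}
For realizable matroids, vanishing theorems are also known for symmetric powers \cite{Eur} and, in characteristic zero, for other Schur functors \cite{BF,Liu}. Their proofs depend on the realization. In this paper, we determine which Schur functors of tautological classes satisfy the analogue of \eqref{eq:wang} for all matroids.

\subsection{Main results}

A \emph{weight of rank \(s\geq1\)} is a pair \((\nu,\kappa)\), where \(\nu=(\nu_1\geq\cdots\geq\nu_s)\in\Z^s\) and \(\kappa\) is a partition. For a matroid \(\N\) of rank \(s\) on \(E\), set
\[
 \cV_\N^{\nu,\kappa}=\Sch^\nu(\cS_\N^\vee)\,\Sch^\kappa(\cQ_\N)\in K(X_E),
\]
where \(\Sch\) denotes a Schur functor. These classes are the matroid analogues of the irreducible homogeneous bundles on Grassmannians. Let \(\ell(\kappa)\) be the number of nonzero parts of \(\kappa\). We call the weight \emph{admissible} if
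\[
 \nu_s\geq\ell(\kappa).
\]
In particular, \((\nu,\varnothing)\) is admissible whenever \(\nu\) is a partition.

\begin{maintheorem}\label{thm:A}
Let \(\M\) be a loopless matroid on \(E\), and let \(\nu^0\) be a partition. For \(1\leq j\leq k\), let \(\M_j\) be a matroid on \(E\), and let \((\nu^j,\kappa^j)\) be an admissible weight of rank \(\rk\M_j\). Set
\[
 \cE=\Sch^{\nu^0}(\Omega_\M)\prod_{j=1}^k\cV_{\M_j}^{\nu^j,\kappa^j}.
\]
Then, for every nef line bundle \(\cL\) on \(X_E\),
\[
 \chi_\M(\cE\cL)\ \geq\ \rk(\cE)\,\chi_\M(\cL)\ \geq\ \rk(\cE)\ \geq\ 0.
\]
\end{maintheorem}

The case \(k=0\) and \(\nu^0=(1^p)\) contains \eqref{eq:wang}. The matroids \(\M,\M_1,\ldots,\M_k\) need not be related to one another. Our second result shows that the set of admissible weights cannot be enlarged.

\begin{maintheorem}\label{thm:B}
Let \((\nu,\kappa)\) be a weight of rank \(s\) that is not admissible. Then there are a loopless matroid \(\M\) and a matroid \(\N\) of rank \(s\) on a common ground set, both realizable over \(\mathbb Q\), such that
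\[
 \chi_\M\bigl(\cV_\N^{\nu,\kappa}\bigr)<0.
\]
\end{maintheorem}

On a Grassmannian, the bundle of weight \((\nu,\kappa)\) is globally generated and has no higher cohomology as soon as \(\nu_s\geq0\). Thus the range of positivity for matroids differs from the Borel--Weil range by exactly \(\ell(\kappa)\) powers of the determinant. The same power of the determinant occurs in Demailly's vanishing theorem \cite{Dem}.

We next refine \eqref{eq:wang} itself.

\begin{maintheorem}\label{thm:C}
Let \(\M\) be a loopless matroid of rank \(r\) on \(E\), and let \(\cL\) be a nef line bundle on \(X_E\). Then
\[
 \chi_\M\bigl(\lambda_u(\Omega_\M)\cL\bigr)=\sum_{i=0}^{r-1}h_i\,u^i(1+u)^{r-1-i},
\]
where \(h_0,\ldots,h_{r-1}\) is a log-concave sequence of nonnegative integers with no internal zeros.
\end{maintheorem}

By the usual passage from \(h\)-vectors to \(f\)-vectors \cite{Daw}, the coefficients of \eqref{eq:wang} are therefore log-concave. For trivial \(\cL\), the \(h_i\) form the \(h\)-vector of the broken circuit complex, whose log-concavity is due to Ardila--Denham--Huh \cite{ADH}.

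If \(\M\) is Boolean, then \(\chi_\M=\chi(X_E,-)\), which has an equivariant refinement \(\chi_H\) for the torus \(H=\mathbb G_m^E\). Write \(P(\N)\) for the base polytope of \(\N\), \(\Tr_a\N\) for its truncation to rank \(a\), and \(\N^\perp\) for its dual. Denoting conjugate partitions by a prime, define the Minkowski sum
\[
 P^{\nu,\kappa}(\N)=\sum_{c\geq1}P(\Tr_{\nu'_c}\N)+\sum_{c\geq1}\bigl(-P(\Tr_{\kappa'_c}\N^\perp)\bigr).
\]
Here we assume \(\ell(\kappa)\leq n-\rk\N\), since otherwise \(\cV_\N^{\nu,\kappa}=0\).

\begin{maintheorem}\label{thm:D}
Let \(\M_j\) and \((\nu^j,\kappa^j)\) be as in Theorem~\ref{thm:A}, with \(\ell(\kappa^j)\leq n-\rk\M_j\). Let \(P\) be a lattice generalized permutohedron with line bundle \(\cL_P\), and write
\[
 \chi_H\Bigl(\cL_P\prod_{j=1}^k\cV_{\M_j}^{\nu^j,\kappa^j}\Bigr)=\sum_{q\in\Z^E}m_qT^q,
 \qquad
 R=P+\sum_{j=1}^kP^{\nu^j,\kappa^j}(\M_j).
\]
Then \(m_q>0\) if \(q\in R\), and \(m_q=0\) otherwise. Moreover,
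\[
 m_q^2\geq m_{q+e_i-e_j}\,m_{q-e_i+e_j}\qquad(q\in\Z^E,\ i,j\in E).
\]
\end{maintheorem}

Finally, Serre duality gives a statement for negative twists. The case \(\cE=1\) is due to Eur--Fink--Larson \cite{EFL}, and Wang derived it from \eqref{eq:wang}.

\begin{maincorollary}\label{cor:E}
Let \(\M\) and \(\cE\) be as in Theorem~\ref{thm:A}, and let \(r=\rk\M\). For every ample line bundle \(\cL\) on \(X_E\),
\[
 (-1)^{r-1}\chi_\M(\cE^\vee\cL^{-1})\geq0.
\]
\end{maincorollary}

\subsection{Minkowski weights and a prototype}

We use the exceptional ring isomorphism \(\zeta\) of \cite{BEST} from \(K(X_E)\) to the Chow ring \(A(X_E)\). It satisfies
\[
 \chi(X_E,\xi)=\int_{X_E}\zeta(\xi)(1+\alpha+\cdots+\alpha^{n-1})
\]
for a nef divisor class \(\alpha\). Call \(\xi\) \emph{positive} if all homogeneous components of \(\zeta(\xi)\) are nonnegative Minkowski weights. Positive classes are closed under multiplication and have nonnegative Euler characteristic. We may therefore treat the factors of a product separately.

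The prototype is \eqref{eq:wang}. The map \(\zeta\) sends \(\lambda_{-1}(\cQ_\M^\vee)\) to the top Chern class of \(\cQ_\M\), and it sends \(\cL\) to the total Chern class of a polymatroid. Moreover,
\begin{equation}\label{eq:prototype}
 \zeta\bigl(\lambda_u(\cS_\M^\vee)\bigr)=\sum_{i=0}^ru^i(1+u)^{r-i}c_i(\cS_\M^\vee).
\end{equation}
All of these Chern classes are nonnegative Minkowski weights. For an admissible weight, \eqref{eq:prototype} is replaced by an expansion in Schur classes of \(\cS_\N^\vee\). Its coefficients are built from minors of Pascal matrices, and admissibility ensures that these minors are nonnegative.

\subsection{Comparison with earlier work}

Wang proves \eqref{eq:wang} with the product rule for Grothendieck weights. The essential step is a decomposition of the relevant weight into indicator functions of tropically convex sets, which comes from broken circuits. The Jacobi--Trudi formula introduces signs, so this decomposition does not pass directly to other Schur functors.

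Our proof of Theorem~\ref{thm:A} rests instead on the theorem of Larson--Stapledon \cite{LS} that the Schur coefficients of matroids are nonnegative. Theorems~\ref{thm:C} and~\ref{thm:D} also use Li's extension of that theorem \cite{Li}. These results concern Chow rings, and the contribution here is the passage to \(K\)-theory and the determination of its exact range. Exceptional isomorphisms were used earlier to study Euler characteristics of line bundles in \cite{LLPP,EL}.

Our results concern Euler characteristics only. We do not address the vanishing conjecture stated in \cite{Wang}. Also, Wang's argument exhibits the coefficients of \eqref{eq:wang} as counts of lattice points, whereas we do not obtain a counting rule for general Schur functors.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes conventions and states the results that we quote. Section~\ref{sec:cone} introduces positive classes. In Section~\ref{sec:nef}, we prove Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:E}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:D} in Section~\ref{sec:weights}.

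\section{Preliminaries}\label{sec:prelim}

\subsection{Localization on the permutohedral variety}

We use the conventions of \cite[Sections~2, 3 and~10]{BEST}. The \(H\)-fixed points of \(X_E\) correspond to the orderings \(\sigma=(\sigma_1,\ldots,\sigma_n)\) of \(E\). An element of \(K_H(X_E)\) is a tuple \((\xi_\sigma)\) of Laurent polynomials in variables \(T_i\), such that \(T_i-T_j\) divides \(\xi_\sigma-\xi_\tau\) whenever \(\tau\) is obtained from \(\sigma\) by exchanging adjacent entries \(i,j\). The ring \(A_H(X_E)\) has the same description with polynomials in variables \(t_i\). The rings \(K(X_E)\) and \(A(X_E)\) are the quotients by the constant tuples \(T_i-1\) and \(t_i\), respectively. The pushforwards to a point are
\begin{equation}\label{eq:localization}
 \chi_H(\xi)=\sum_\sigma\frac{\xi_\sigma}{\prod_{a<n}(1-T_{\sigma_{a+1}}/T_{\sigma_a})},
 \qquad
 \int^H\gamma=\sum_\sigma\frac{\gamma_\sigma}{\prod_{a<n}(t_{\sigma_a}-t_{\sigma_{a+1}})}.
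\end{equation}

Let \(\cA\) and \(\cB\) be the nef line bundles with \(\cA_\sigma=T_{\sigma_n}^{-1}\) and \(\cB_\sigma=T_{\sigma_1}\). Their first Chern classes are denoted by \(\alpha\) and \(\beta\). The canonical bundle of \(X_E\) is \(\cA^{-1}\cB^{-1}\).

\begin{theorem}[{\cite[Theorem~D]{BEST}}]\label{thm:zeta}
The substitution \(T_i\mapsto1+t_i\) induces a ring isomorphism \(\zeta:K(X_E)\to A(X_E)\), and
\[
 \chi(X_E,\xi)=\int_{X_E}\zeta(\xi)(1+\alpha+\cdots+\alpha^{n-1}).
\]
\end{theorem}

The degree-zero part of \(\zeta(\xi)\) is the rank of \(\xi\).

\subsection{Tautological classes of matroids and polymatroids}

A \emph{polymatroid} on \(E\) is a nondecreasing submodular function \(\rho:2^E\to\Z\) with \(\rho(\varnothing)=0\). We identify a matroid with its rank function. The greedy vector \(b_\sigma(\rho)\in\Z_{\geq0}^E\) is given by
\[
 b_\sigma(\rho)_{\sigma_a}=\rho(\{\sigma_1,\ldots,\sigma_a\})-\rho(\{\sigma_1,\ldots,\sigma_{a-1}\}).
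\]
Define \(\cS_\rho^\vee\in K_H(X_E)\) by \((\cS_\rho^\vee)_\sigma=\sum_ib_\sigma(\rho)_iT_i\). Its Chern roots at \(\sigma\) are the \(t_i\), with multiplicities \(b_\sigma(\rho)_i\). Evaluating the Schur polynomial \(s_\mu\) at these roots gives the \emph{Schur class} \(s_\mu(\cS_\rho^\vee)\). Thus \(c_i=s_{(1^i)}\). Note that \(\cS_{\rho+\rho'}^\vee=\cS_\rho^\vee+\cS_{\rho'}^\vee\).

For a matroid \(\M\), the greedy vector is the indicator vector of a basis \(B_\sigma(\M)\), and \((\cQ_\M)_\sigma=\sum_{i\notin B_\sigma(\M)}T_i^{-1}\). Nonequivariantly, \(\cS_\M+\cQ_\M=n\). If \(\M\) has rank \(r\), then in \(A(X_E)\) we have
\begin{equation}\label{eq:whitney}
 c_j(\cQ_\M)=s_{(j)}(\cS_\M^\vee),
 \qquad
 c_{n-r}(\cQ_\M)\,c_r(\cS_\M^\vee)=0.
\end{equation}
For the uniform matroid \(\U=\U_{n-1,E}\), the first identity gives
\begin{equation}\label{eq:todd}
 c(\cS_\U^\vee)=1+\alpha+\cdots+\alpha^{n-1}.
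\end{equation}

Every nef line bundle on \(X_E\) is \(\cL_P\) for a lattice generalized permutohedron \(P\subseteq\mathbb R^E\). Here \((\cL_P)_\sigma=T^v\), where \(v\) is the vertex of \(P\) maximizing the functionals \(w\) with \(w_{\sigma_1}>\cdots>w_{\sigma_n}\). After a lattice translation, \(P\) lies in the nonnegative orthant. It is then the base polytope of a polymatroid \(\rho\), and \(\cL_P=\det\cS_\rho^\vee\).

For a loopless matroid \(\M\), we abbreviate \(\Delta_\M=\lambda_{-1}(\cQ_\M^\vee)\), so that \(\chi_\M(\xi)=\chi(X_E,\Delta_\M\xi)\). This number depends only on the restriction of \(\xi\) to the toric variety of the Bergman fan of \(\M\), and \(\chi_\M(1)=1\); see \cite{LLPP} and \cite[Sections~2.5 and~4]{Wang}.

\subsection{Schur functors}

We refer to \cite[Chapter~I]{Mac} for symmetric functions. For a partition \(\nu\) and a \(K\)-class \(\xi\), set \(\Sch^\nu(\xi)=\det\bigl(\bigwedge^{\nu'_a-a+b}\xi\bigr)_{a,b}\). If each \(\xi_\sigma\) is a sum of \(s\) monomials, then \(\Sch^\nu(\xi)_\sigma\) is \(s_\nu\) evaluated at those monomials. In this situation, the same rule defines \(\Sch^\nu(\xi)\) for every weakly decreasing \(\nu\in\Z^s\). The Cauchy identity reads
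\begin{equation}\label{eq:cauchy}
 \sum_\kappa\Sch^\kappa(\xi)\,s_\kappa(v_1,\ldots,v_\ell)=\prod_{j=1}^\ell\lambda_{-v_j}(\xi)^{-1}.
\end{equation}

All minors of the matrix \(\bigl(\binom ab\bigr)_{a,b\geq0}\) are nonnegative \cite{GV}. The same holds for \(\bigl(\binom{a+b}b\bigr)_{a,b\geq0}\), which is the product of that matrix with its transpose. For \(\ell(\nu)\leq s\), the bialternant formula and the Cauchy--Binet formula give Lascoux's expansion \cite[I.3, Example~10]{Mac}
\begin{equation}\label{eq:lascoux}
 s_\nu(1+x_1,\ldots,1+x_s)=\sum_{\mu\subseteq\nu}d^{s}_{\nu\mu}\,s_\mu(x_1,\ldots,x_s),
 \qquad
 d^s_{\nu\mu}=\det\binom{\nu_a+s-a}{\mu_b+s-b}_{1\leq a,b\leq s}\geq0.
\end{equation}
If \(\ell(\nu)>s\), we set \(d^s_{\nu\mu}=0\), and the expansion remains true.

\subsection{Positivity in the Chow ring}

The following theorem is \cite[Example~1.2]{LS}, applied to the K\"ahler package of Larson--Partida quoted in \cite[Proposition~1.9]{LS}; see also \cite[Corollary~1.10]{LS}.

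\begin{theorem}[Larson--Stapledon]\label{thm:LS}
For every matroid \(\N\) on \(E\) and every partition \(\mu\) of \(n-1\), one has \(\int_{X_E}s_\mu(\cS_\N^\vee)\geq0\).
\end{theorem}

Suppose that a matroid \(\N\) is a quotient of a matroid \(\N'\), with \(0<\rk\N<\rk\N'\). Then \(B_\sigma(\N)\subseteq B_\sigma(\N')\) for all \(\sigma\). Let \(\mathfrak S\) be a Schubert polynomial in \(\rk\N'\) variables that is symmetric in the first \(\rk\N\) variables and in the remaining ones. We write \(\mathfrak S(\N,\N')\in A_H(X_E)\) for the class obtained at \(\sigma\) by substituting the \(t_i\) with \(i\in B_\sigma(\N)\) for the first group of variables, and those with \(i\in B_\sigma(\N')\setminus B_\sigma(\N)\) for the second.

\begin{definition}
A \emph{Schubert monomial} on \(E\) is a product of classes \(\mathfrak S(\N,\N')\) as above and of Schur classes \(s_\mu(\cS_\rho^\vee)\) of polymatroids.
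\end{definition}

\begin{theorem}[Li]\label{thm:Li}
Let \(\Gamma\) be a Schubert monomial on \(E\) of degree \(n-1-m\), where \(m\geq0\), and let \(\rho,\rho'\) be polymatroids on \(E\). Assume that \(\rho\), \(\rho'\), and all polymatroids occurring in \(\Gamma\) are matroids.
\begin{enumerate}
\item For nef line bundles \(\cL_1,\ldots,\cL_p\), the polynomial \(\int_{X_E}\Gamma\cdot\bigl(\sum_iy_ic_1(\cL_i)\bigr)^m\) is Lorentzian or zero.
\item The sequence \(\int_{X_E}\Gamma\,c_i(\cS_\rho^\vee)\,c_{m-i}(\cS_{\rho'}^\vee)\), for \(0\leq i\leq m\), is nonnegative and log-concave with no internal zeros.
\end{enumerate}
\end{theorem}

Tautological flags of flag matroids are formally filtered nef by \cite[Theorem~1.1]{Li} and the theorem of Larson--Partida. Part (1) is then the result on Schubert volume polynomials \cite[Corollary~1.4]{Li}. Part (2) is the result on derived Schubert classes \cite[Theorem~1.5]{Li}, because the derived classes of a top Chern class are the lower Chern classes.

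We need the following properties of a Lorentzian polynomial \(\sum_ac_ay^a/a!\); see \cite[Section~2 and Proposition~4.4]{BH}. Its coefficients are nonnegative and satisfy \(c_a^2\geq c_{a+e_i-e_j}c_{a-e_i+e_j}\). Its support is M-convex, and hence contains every lattice point of its convex hull.

\section{Positive classes}\label{sec:cone}

We first pass from polymatroids to matroids, using the lift introduced by Helgason \cite{Hel}.

\begin{lemma}\label{lem:lift}
Let \(\rho_1,\ldots,\rho_p\) be polymatroids on \(E\). There are a finite set \(G\), a toric morphism \(\iota:X_E\to X_G\), and matroids \(\widetilde\rho_1,\ldots,\widetilde\rho_p,\Pi\) on \(G\) such that
\[
 \iota^*\cS_{\widetilde\rho_j}^\vee=\cS_{\rho_j}^\vee,
 \qquad
 \iota_*[X_E]=s_{(|G|-n)}(\cS_\Pi^\vee).
\]
If \(\rho_i\) and \(\rho_j\) are matroids and \(\rho_i\) is a quotient of \(\rho_j\), then \(\widetilde\rho_i\) is a quotient of \(\widetilde\rho_j\).
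\end{lemma}

\begin{proof}
Choose a surjection \(\pi:G\to E\) with \(|\pi^{-1}(i)|\geq\rho_j(\{i\})\) for all \(i,j\). For \(\rho=\rho_j\), the formula
\[
 \widetilde\rho(A)=\min_{S\subseteq E}\bigl(\rho(S)+|A\setminus\pi^{-1}(S)|\bigr)
\]
defines a matroid on \(G\) with \(\widetilde\rho(\pi^{-1}(S))=\rho(S)\) for all \(S\subseteq E\). If \(\rho\) is a matroid, then \(\widetilde\rho(A)=\rho(\pi(A))\), which proves the last assertion.

The linear map \(w\mapsto(w_{\pi(g)})_{g\in G}\) sends the chamber of \(\sigma\) into the chamber of any ordering \(\tau\) that lists the fibers over \(\sigma_1,\ldots,\sigma_n\) consecutively. It therefore induces a toric morphism \(\iota\), and \((\iota^*\xi)_\sigma\) is obtained from \(\xi_\tau\) by substituting \(T_{\pi(g)}\) for \(T_g\). The basis \(B_\tau(\widetilde\rho)\) has \(b_\sigma(\rho)_i\) elements over \(i\). Hence \(\iota^*\cS_{\widetilde\rho}^\vee=\cS_\rho^\vee\).

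Finally, let \(\Pi=\bigoplus_i\U_{1,\pi^{-1}(i)}\). This matroid is realized by the space of vectors that are constant on the fibers of \(\pi\), and \(\iota\) maps \(X_E\) birationally onto the corresponding wonderful variety. The class of that variety is \(c_{|G|-n}(\cQ_\Pi)\) by \cite[Theorem~7.10]{BEST}. Now apply \eqref{eq:whitney}.
\end{proof}

\begin{corollary}\label{cor:Li}
Theorem~\ref{thm:Li} holds for arbitrary polymatroids.
\end{corollary}

\begin{proof}
Write each \(\cL_i\) as the determinant of the class of a polymatroid, and apply Lemma~\ref{lem:lift} to all polymatroids in the statement. By the projection formula, each integral equals the corresponding integral on \(X_G\), with \(\Gamma\) replaced by the product of its lift and \(s_{(|G|-n)}(\cS_\Pi^\vee)\).
\end{proof}

\begin{definition}
A class \(\gamma\in A(X_E)\), not necessarily homogeneous, is \emph{nonnegative} if \(\int_V\gamma\geq0\) for every torus-orbit closure \(V\subseteq X_E\). A class \(\xi\in K(X_E)\) is \emph{positive} if \(\zeta(\xi)\) is nonnegative.
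\end{definition}

Products of nonnegative classes are nonnegative by the fan displacement rule \cite{FS}. Pullbacks under morphisms of permutohedral varieties are also nonnegative. Indeed, on a complete toric variety, every effective cycle is rationally equivalent to a nonnegative combination of orbit closures \cite{FMSS}.

\begin{proposition}\label{prop:schur}
For every polymatroid \(\rho\) and every partition \(\mu\), the class \(s_\mu(\cS_\rho^\vee)\) is nonnegative.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, we may assume that \(\rho\) is a matroid \(\N\). The orbit closure \(V\) of a flag \(\varnothing=F_0\subsetneq\cdots\subsetneq F_p=E\) is \(\prod_aX_{F_a\setminus F_{a-1}}\). The restriction of \(\cS_\N^\vee\) to \(V\) is the sum of the pullbacks of the classes \(\cS_{\N_a}^\vee\), where \(\N_a=(\N|F_a)/F_{a-1}\); see \cite[Proposition~5.3]{BEST}. By the Littlewood--Richardson rule, \(\int_Vs_\mu(\cS_\N^\vee)\) is a nonnegative combination of products
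\[
 \prod_{a=1}^p\int_{X_{F_a\setminus F_{a-1}}}s_{\mu^a}(\cS_{\N_a}^\vee).
\]
Every factor is nonnegative by Theorem~\ref{thm:LS}.
\end{proof}

\begin{lemma}\label{lem:positive}
Products of positive classes are positive. If \(\xi\) is positive, then \(\rk\xi\geq0\), the class \(\xi-\rk\xi\) is positive, and
\[
 \chi(X_E,\xi)\geq0,\qquad\chi(X_E,\xi\cA^{-1})\geq0.
\]
Nef line bundles and the classes \(\Delta_\M\) are positive.
\end{lemma}

\begin{proof}
The first assertion holds because \(\zeta\) is a ring homomorphism. The assertions on ranks hold because \(\rk\xi\) is the degree-zero part of \(\zeta(\xi)\). The two inequalities follow from Theorem~\ref{thm:zeta}, since \(\alpha\) is nonnegative and \(\zeta(\cA^{-1})=1-\alpha\). Finally, substituting \(T_i=1+t_i\) at each fixed point gives
\begin{equation}\label{eq:zeta-basic}
 \zeta(\det\cS_\rho^\vee)=c(\cS_\rho^\vee),
 \qquad
 \zeta(\Delta_\M)=c_{n-r}(\cQ_\M)=s_{(n-r)}(\cS_\M^\vee),
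\end{equation}
where \(r=\rk\M\). These classes are nonnegative by Proposition~\ref{prop:schur}.
\end{proof}

\section{Positivity for Schur functors under nef twists}\label{sec:nef}

\subsection{Admissible weights}

The quotient class needs a different expansion from \eqref{eq:lascoux}.

\begin{lemma}\label{lem:quotient}
Let \(\N\) be a matroid of rank \(s\) on \(E\), and put \(q=n-s\). Let \(\kappa\) be a partition of length \(\ell\), where \(1\leq\ell\leq q\). Then
\[
 \zeta\bigl((\det\cS_\N^\vee)^{\ell}\,\Sch^\kappa(\cQ_\N)\bigr)
 =\sum_{\mu:\ \mu_1\leq\ell}
 \det\binom{p_b+k_a}{k_a}_{1\leq a,b\leq\ell}\,s_\mu(\cS_\N^\vee),
\]
where \(k_a=\kappa_a+\ell-a\) and \(p_b=\mu'_b+q-b\). All coefficients in this expansion are nonnegative.
\end{lemma}

\begin{proof}
Since \(\cQ_\N=n-\cS_\N\), identity \eqref{eq:cauchy} shows that \((\det\cS_\N^\vee)^\ell\,\Sch^\kappa(\cQ_\N)\) is the coefficient of \(s_\kappa(v_1,\ldots,v_\ell)\) in
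\[
 \prod_{j=1}^\ell\frac{\det(\cS_\N^\vee)\,\lambda_{-v_j}(\cS_\N)}{(1-v_j)^n}.
\]
At the fixed point \(\sigma\), the \(j\)-th numerator is \(\prod_{i\in B_\sigma(\N)}(T_i-v_j)\). Let \(x_1,\ldots,x_s\) be the Chern roots of \(\cS_\N^\vee\), and put \(y_j=(1-v_j)^{-1}\). By the dual Cauchy identity, the image of the product under \(\zeta\) is
\[
 \prod_{j=1}^\ell y_j^{\,q}\prod_{i=1}^s(1+x_iy_j)
 =\sum_{\mu:\ \mu_1\leq\ell}s_\mu(x)\,(y_1\cdots y_\ell)^q\,s_{\mu'}(y).
\]
Since \(y_a-y_b=(v_a-v_b)y_ay_b\), the bialternant formula gives
\[
 (y_1\cdots y_\ell)^q\,s_{\mu'}(y)=\frac{\det\bigl(y_a^{\,p_b+1}\bigr)_{a,b}}{\prod_{a<b}(v_a-v_b)}.
\]
The hypothesis \(\ell\leq q\) gives \(p_1>\cdots>p_\ell\geq0\). For \(p\geq0\), we have \((1-v)^{-p-1}=\sum_k\binom{p+k}kv^k\). By the Cauchy--Binet formula, the coefficient of \(s_\kappa(v)\) is therefore the determinant in the statement. Both \((k_a)\) and \((p_b)\) are strictly decreasing, so this determinant is a minor of \(\bigl(\binom{a+b}b\bigr)_{a,b\geq0}\) and is nonnegative.
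\end{proof}

\begin{proposition}\label{prop:admissible}
If \((\nu,\kappa)\) is admissible of rank \(s=\rk\N\), then \(\cV_\N^{\nu,\kappa}\) is positive.
\end{proposition}

\begin{proof}
Let \(\ell=\ell(\kappa)\). If \(\ell>n-s\), then \(\Sch^\kappa(\cQ_\N)=0\), so assume \(\ell\leq n-s\). By admissibility, \(\bar\nu=(\nu_1-\ell,\ldots,\nu_s-\ell)\) is a partition, and
\begin{equation}\label{eq:factor}
 \cV_\N^{\nu,\kappa}=\Sch^{\bar\nu}(\cS_\N^\vee)\cdot\Bigl((\det\cS_\N^\vee)^\ell\,\Sch^\kappa(\cQ_\N)\Bigr).
\end{equation}
By \eqref{eq:lascoux}, the image of the first factor under \(\zeta\) is \(\sum_\mu d^s_{\bar\nu\mu}s_\mu(\cS_\N^\vee)\). The second factor is \(1\) if \(\ell=0\), and is covered by Lemma~\ref{lem:quotient} otherwise. Both factors are positive by Proposition~\ref{prop:schur}.
\end{proof}

\subsection{The logarithmic cotangent class}

The next lemma removes the trivial summand of \(\cS_\M^\vee\) after multiplication by \(\Delta_\M\).

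\begin{lemma}\label{lem:log}
Let \(\M\) be a loopless matroid of rank \(r\), and let \(\nu\) be a partition. There is a positive class \(\eta\), of the same rank as \(\Sch^\nu(\Omega_\M)\), such that \(\Delta_\M\,\Sch^\nu(\Omega_\M)=\Delta_\M\,\eta\).
\end{lemma}

\begin{proof}
Define symmetric polynomials \(\bar e_p\) and \(f\) in \(z_1,\ldots,z_r\) by
\[
 \sum_p\bar e_pu^p=\frac{\prod_{a=1}^r(1+uz_a)}{1+u},
 \qquad
 f=\det\bigl(\bar e_{\nu'_a-a+b}\bigr)_{a,b}.
\]
Then \(\zeta(\Sch^\nu(\Omega_\M))\) is \(f(1+x_1,\ldots,1+x_r)\), evaluated at the Chern roots of \(\cS_\M^\vee\). Moreover, \(f(z_1,\ldots,z_{r-1},1)=s_\nu(z_1,\ldots,z_{r-1})\). By \eqref{eq:lascoux}, the symmetric polynomial
\[
 f(1+x_1,\ldots,1+x_r)-\sum_\mu d^{r-1}_{\nu\mu}s_\mu(x_1,\ldots,x_r)
\]
vanishes at \(x_r=0\). It is therefore a symmetric multiple of \(x_1\cdots x_r\).

Define \(\eta\) by \(\zeta(\eta)=\sum_\mu d^{r-1}_{\nu\mu}s_\mu(\cS_\M^\vee)\). This class is positive by Proposition~\ref{prop:schur}, and \(\zeta(\Sch^\nu(\Omega_\M)-\eta)\) is a multiple of \(c_r(\cS_\M^\vee)\). Such a multiple has no degree-zero part, and \(\zeta(\Delta_\M)\) annihilates it by \eqref{eq:whitney} and \eqref{eq:zeta-basic}.
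\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:admissible} and Lemma~\ref{lem:log}, we have \(\Delta_\M\cE=\Delta_\M\xi\) for a positive class \(\xi\) of rank \(e=\rk\cE\). Lemma~\ref{lem:positive} shows that \(e\geq0\), and that \(\Delta_\M(\xi-e)\cL\) and \(\Delta_\M(\cL-1)\) are positive. Taking their Euler characteristics gives
\[
 \chi_\M(\cE\cL)\geq e\,\chi_\M(\cL),
 \qquad
 \chi_\M(\cL)\geq\chi_\M(1)=1.\qedhere
\]
\end{proof}

\subsection{Log-concavity and negative twists}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write \(\cL=\det\cS_\rho^\vee\), and let \(\rho'\) be the sum of \(\rho\) and the rank function of \(\U_{n-1,E}\). By \eqref{eq:todd} and \eqref{eq:zeta-basic},
\[
 \zeta(\cL)(1+\alpha+\cdots+\alpha^{n-1})=c(\cS_{\rho'}^\vee).
\]
Expanding \(\prod_a(1+u+ux_a)\) over the Chern roots of \(\cS_\M^\vee\) gives \eqref{eq:prototype}. Its term with \(i=r\) is annihilated by \(\zeta(\Delta_\M)\). Applying Theorem~\ref{thm:zeta} and dividing by \(1+u\), we obtain the stated expansion with
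\[
 h_i=\int_{X_E}s_{(n-r)}(\cS_\M^\vee)\,c_i(\cS_\M^\vee)\,c_{r-1-i}(\cS_{\rho'}^\vee).
\]
Now apply Theorem~\ref{thm:Li}(2) with \(m=r-1\), in the form given by Corollary~\ref{cor:Li}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Write \(\cL=\det\cS_\rho^\vee\). Ampleness means that the submodular inequality for \(\rho\) is strict on incomparable sets. Subtract \(1\) from the value of \(\rho\) on every nonempty set. This affects only the inequalities for disjoint nonempty sets, and it reduces their slack by \(1\). The resulting function is thus submodular, so \(\cL\cB^{-1}\) is nef.

As in \cite[Section~4]{Wang}, we combine Serre duality on \(X_E\) with the identity \(\Delta_\M^\vee=(-1)^{n-r}\det(\cS_\M^\vee)\Delta_\M\). This gives
\[
 (-1)^{r-1}\chi_\M(\cE^\vee\cL^{-1})
 =\chi\bigl(X_E,\ \Delta_\M\cE\cdot\det(\cS_\M^\vee)\cdot\cL\cB^{-1}\cdot\cA^{-1}\bigr).
\]
The class \(\Delta_\M\cE\) is positive by the proof of Theorem~\ref{thm:A}, and the next two factors are nef line bundles. The result follows from the second inequality in Lemma~\ref{lem:positive}.
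\end{proof}

\section{Sharpness of the admissible range}\label{sec:sharp}

The counterexamples come from generic arrangements with many hyperplanes.

\begin{lemma}\label{lem:uniform}
Let \(m>d\geq1\), and let \(A\) be a set of size \(m\). For every \(w\in\Z\),
\[
 \varphi_w(m):=\chi_{\U_{d+1,A}}(\cB^w)=\sum_{i=0}^d\binom wi\binom{m-1}i.
\]
If \(w\geq0\), then \(\varphi_w\) is a polynomial in \(m\) of degree at most \(w\). If \(w<0\), then it has degree \(d\), and its leading coefficient has sign \((-1)^d\).
\end{lemma}

\begin{proof}
We have \(\zeta(\cB^w)=(1+\beta)^w\), and \(\zeta(\Delta_{\U_{d+1,A}})\) is the Bergman class of \(\U_{d+1,A}\) by \cite[Section~7]{BEST}. The degrees of \(\alpha^{d-i}\beta^i\) on a Bergman class are the unsigned coefficients of the reduced characteristic polynomial \cite{HK}. Here they are \(\binom{m-1}i\), so the formula follows from Theorem~\ref{thm:zeta}. Finally, \(\binom wi\) vanishes for \(i>w\geq0\), and it is nonzero of sign \((-1)^i\) for \(w<0\).
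\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put \(\ell=\ell(\kappa)\) and \(j_0=\max(0,\nu_s+1)\). Since \(\nu_s<\ell\), we have \(j_0\leq\ell\). Choose \(d>j_0+|\nu_1|\) such that \(d+j_0\) is odd.

Let \(E=A\sqcup C\), where \(|A|=m>d\) and \(|C|=s-1\), and set \(\N=\U_{1,A}\oplus\U_{s-1,C}\). Let \(\M\) be obtained from \(\U_{d+1,A}\) by making every element of \(C\) parallel to one fixed element of \(A\). Both matroids are realizable over \(\mathbb Q\).

Write \(\cB_A\) for the pullback of \(\cB\) along the projection \(X_E\to X_A\). This projection identifies the Bergman fans of \(\M\) and \(\U_{d+1,A}\), so \(\chi_\M(\cB_A^w)=\varphi_w(m)\). In \(K(X_E)\), we have \(\cS_\N^\vee=\cB_A+(s-1)\) and \(\cQ_\N=m-\cB_A^{-1}\). Therefore
\[
 \Sch^\nu(\cS_\N^\vee)=\sum_{w=\nu_s}^{\nu_1}a_w\cB_A^w,
 \qquad
 \Sch^\kappa(\cQ_\N)=\sum_{j=0}^\ell(-1)^jb_j(m)\cB_A^{-j}.
\]
Here the \(a_w\) are the coefficients of \(s_\nu(z,1,\ldots,1)\), so \(a_w\geq0\) and \(a_{\nu_s}>0\). The function \(b_j(m)=s_{\kappa/(1^j)}(1^m)\) is a polynomial of degree \(|\kappa|-j\) with positive leading coefficient. We obtain
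\[
 \chi_\M\bigl(\cV_\N^{\nu,\kappa}\bigr)=\sum_{j,w}(-1)^ja_w\,b_j(m)\,\varphi_{w-j}(m).
\]

We compare degrees in \(m\) using Lemma~\ref{lem:uniform}. A term with \(w\geq j\) has degree at most \(|\kappa|+|\nu_1|\), which is less than \(|\kappa|+d-j_0\). A nonzero term with \(w<j\) has \(j\geq j_0\) and degree \(|\kappa|+d-j\). Thus the terms of highest degree are the nonzero terms with \(j=j_0\) and \(w<j_0\). The term with \(w=\nu_s\) is one of them, and all of their leading coefficients have sign \((-1)^{j_0+d}=-1\). Hence the sum is negative for large \(m\).
\end{proof}

\begin{remark}
Positivity fails already for the quotient class itself. Lemma~\ref{lem:uniform} gives
\[
 \chi_{\U_{3,7}}(\cQ_{\U_{1,7}})=7-(1-6+15)=-3,
\]
although \(\cQ_{\U_{1,7}}\) is the class of a globally generated vector bundle.
\end{remark}

\section{Weight multiplicities}\label{sec:weights}

We write the character in Theorem~\ref{thm:D} as an equivariant Chow integral. We then realize its coefficients as intersection numbers on a larger permutohedral variety.

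\subsection{Characters as integrals of Schubert monomials}

\begin{lemma}\label{lem:character}
Let \(\xi=\cL_P\prod_j\cV_{\M_j}^{\nu^j,\kappa^j}\in K_H(X_E)\) be as in Theorem~\ref{thm:D}. There are \(z\in\Z^E\) and a Schubert monomial \(\gamma\) on \(E\) such that
\[
 \bigl(T^z\chi_H(\xi)\bigr)\big|_{T=t}=\int^H\gamma.
\]
\end{lemma}

\begin{proof}
The first formula in \eqref{eq:localization} can be written as
\[
 \chi_H(\xi)=\sum_\sigma\frac{\xi_\sigma\,T_{\sigma_1}\cdots T_{\sigma_{n-1}}}{\prod_{a<n}(T_{\sigma_a}-T_{\sigma_{a+1}})}.
\]
It suffices to show that each factor of the numerator becomes a Schubert monomial when we multiply it by a monomial independent of \(\sigma\) and set \(T=t\).

The product \(T_{\sigma_1}\cdots T_{\sigma_{n-1}}\) becomes \(c_{n-1}(\cS_{\U_{n-1,E}}^\vee)\). After a translation of \(P\), the class \(\cL_P\) becomes the top Chern class of a polymatroid. In the factorization \eqref{eq:factor}, the class \(\Sch^{\bar\nu}(\cS_\N^\vee)\) becomes \(s_{\bar\nu}(\cS_\N^\vee)\).

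It remains to treat \((\det\cS_\N^\vee)^\ell\,\Sch^\kappa(\cQ_\N)\), where \(s=\rk\N\) and \(1\leq\ell=\ell(\kappa)\leq q=n-s\). Put \(c=\kappa_1\) and \(\bar\kappa=(c-\kappa_q,\ldots,c-\kappa_1)\). After multiplication by \((T_1\cdots T_n)^c\), the value at \(\sigma\) becomes
\[
 \mathfrak S=(x_1\cdots x_s)^{c+\ell}\,s_{\bar\kappa}(y_1,\ldots,y_q),
\]
where the \(x_a\) are the \(t_i\) with \(i\in B_\sigma(\N)\) and the \(y_b\) are the other \(t_i\). We claim that \(\mathfrak S\) is a Schubert polynomial in \(x_1,\ldots,x_s,y_1,\ldots,y_q\).

The polynomial \(s_{\bar\kappa}(y)\) is obtained from \(\prod_by_b^{\bar\kappa_b+q-b}\) by the divided difference operator of the longest element of \(S_q\). Factor this operator so that the operator of the longest element of \(S_{q-\ell}\) acts first. The first \(q-\ell\) parts of \(\bar\kappa\) equal \(c\). Hence \(\mathfrak S\) is obtained by divided differences from
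\[
 (x_1\cdots x_s\,y_1\cdots y_{q-\ell})^{c+\ell}\prod_{b=q-\ell+1}^qy_b^{\,\bar\kappa_b+q-b}.
\]
This monomial has weakly decreasing exponents, so it is a Schubert polynomial. A divided difference sends a Schubert polynomial to a Schubert polynomial or to zero. Since \(\mathfrak S\neq0\), the claim follows. Finally, \(\N\) is a quotient of the Boolean matroid \(\U_{n,E}\), so our factor becomes \(\mathfrak S(\N,\U_{n,E})\).
\end{proof}

\subsection{Extracting coefficients}

Fix \(N\geq1\), and let \(\pi:G\to E\) be a map whose fibers \(G_i\) all have size \(N+1\). For a polymatroid \(\rho\) on \(E\), define \(\pi^*\rho(A)=\rho(\pi(A))\). This operation preserves matroids and quotient relations. Applying it to each factor of a Schubert monomial \(\gamma\) on \(E\) gives a Schubert monomial \(\pi^*\gamma\) on \(G\).

For an ordering \(\tau\) of \(G\), let \(g_i\) be the first element of \(G_i\), and let \(\sigma\) be the ordering of \(E\) in which the \(g_i\) appear. The greedy vector \(b_\tau(\pi^*\rho)\) is supported on the \(g_i\), and its entry at \(g_i\) is \(b_\sigma(\rho)_i\). Thus
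\begin{equation}\label{eq:pullback}
 (\pi^*\gamma)_\tau=\gamma_\sigma(t_{g_1},\ldots,t_{g_n}).
\end{equation}
Let \(\beta_i\) be the first Chern class of the nef line bundle associated with the simplex on \(G_i\), so that \((\beta_i)_\tau=t_{g_i}\).

\begin{lemma}\label{lem:coefficients}
Let \(\gamma\) be a Schubert monomial on \(E\) of degree \(n-1+d\), and put \(F=\int^H\gamma\). For every \(a\in\Z_{\geq0}^E\) with \(\sum_ia_i=nN-d\), the number
\[
 \int_{X_G}\pi^*\gamma\cdot\prod_{i\in E}\beta_i^{a_i}
\]
is the coefficient of \(\prod_it_i^{N-a_i}\) in \(F\).
\end{lemma}

\begin{proof}
The integrand has degree \(|G|-1\), so we may compute the integral by \eqref{eq:localization}. For a word \(\tau\), write \(D(\tau)=\prod_b(t_{\tau_b}-t_{\tau_{b+1}})^{-1}\). Fix \((g_i)_{i\in E}\) and \(\sigma\). We claim that the orderings \(\tau\) with these data satisfy
\begin{equation}\label{eq:greene}
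 \sum_\tau D(\tau)=D(g_{\sigma_1},\ldots,g_{\sigma_n})\prod_{i\in E}\ \prod_{g\in G_i\setminus\{g_i\}}\frac1{t_{g_i}-t_g}.
\end{equation}
This is a case of an identity of Greene \cite{Gre}, and we include the argument. The orderings \(\tau\) arise from the word \((g_{\sigma_1},\ldots,g_{\sigma_n})\) by inserting the other elements one at a time, each \(g\in G_i\) anywhere after \(g_i\). Inserting \(g\) between consecutive letters \(u,v\) multiplies \(D\) by
\[
 \frac{t_u-t_v}{(t_u-t_g)(t_g-t_v)}=\frac1{t_u-t_g}-\frac1{t_v-t_g}.
\]
Inserting it after the last letter \(u\) multiplies \(D\) by \((t_u-t_g)^{-1}\). The sum over all positions after \(g_i\) telescopes to \((t_{g_i}-t_g)^{-1}\), which proves \eqref{eq:greene}.

Write \(F=\sum_qf_qt^q\). It is a homogeneous polynomial of degree \(d\). By \eqref{eq:pullback} and \eqref{eq:greene}, summing first over \(\tau\) and then over \(\sigma\) shows that the integral equals
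\[
 \sum_qf_q\prod_{i\in E}\ \sum_{g_i\in G_i}\frac{t_{g_i}^{\,q_i+a_i}}{\prod_{g\in G_i\setminus\{g_i\}}(t_{g_i}-t_g)}.
\]
By Lagrange interpolation, the inner sum is \(0\) if \(q_i+a_i<N\) and is \(1\) if \(q_i+a_i=N\). Since \(\sum_i(q_i+a_i)=nN\), only the exponent with \(q_i=N-a_i\) for all \(i\) can contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take \(\xi\), \(z\), and \(\gamma\) as in Lemma~\ref{lem:character}, and write \(\int^H\gamma=\sum_qf_qt^q\). Thus \(m_q=f_{q+z}\). Let \(n-1+d\) be the degree of \(\gamma\), and choose \(N\geq\max(1,d)\). Lemma~\ref{lem:coefficients} gives
\[
 \frac1{(nN-d)!}\int_{X_G}\pi^*\gamma\cdot\Bigl(\sum_iy_i\beta_i\Bigr)^{nN-d}
 =\sum_qf_q\prod_{i\in E}\frac{y_i^{N-q_i}}{(N-q_i)!}.
\]
By Corollary~\ref{cor:Li}, this polynomial is Lorentzian or zero. Hence the \(m_q\) are nonnegative and satisfy the asserted quadratic inequalities, and their support contains every lattice point of its convex hull. It remains to show that this convex hull is \(R\).

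Let \(\N\) be one of the \(\M_j\), with weight \((\nu,\kappa)\), and let \(\tau\) be an ordering of \(E\). The monomials of \(\Sch^\nu(\cS_\N^\vee)_\tau\) are indexed by semistandard tableaux of shape \(\nu\) with entries in \(B_\tau(\N)\). The entries in column \(c\) form a basis of \(\Tr_{\nu'_c}\N\). Likewise, the monomials of \(\Sch^\kappa(\cQ_\N)_\tau\) are indexed by tableaux whose column \(c\) is a basis of \(\Tr_{\kappa'_c}\N^\perp\), now contributing with negative exponents. It follows that every exponent of \(\xi_\tau\) lies in \(R\).

Choose \(w\in\Z^E\) with distinct entries, and let \(\sigma\) list them in decreasing order. Since \(R\) is a generalized permutohedron, \(w\) is maximized on it at a unique vertex \(v\). For each \(\N\), fill the columns of \(\nu\) with the earliest elements of \(B_\sigma(\N)\), and the columns of \(\kappa\) with the latest elements of its complement. By the greedy algorithm, these choices maximize \(w\) on every Minkowski summand of \(R\). Thus \(T^v\) occurs in \(\xi_\sigma\) with positive coefficient.

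Now replace \(T_i\) by \(\theta^{w_i}T_i\) in the formula \eqref{eq:localization} for \(\chi_H(\xi)\), and expand in powers of \(\theta^{-1}\). A factor \((1-T_j/T_i)^{-1}\) becomes \(1+O(\theta^{-1})\) if \(w_j<w_i\), and \(O(\theta^{-1})\) otherwise. Every \(\tau\neq\sigma\) has a factor of the second kind. The leading term is therefore a positive multiple of \(\theta^{\langle w,v\rangle}T^v\). As this holds for every such \(w\), the Newton polytope of \(\chi_H(\xi)\) is \(R\).
\end{proof}

\end{document}
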